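\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\intr}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A simpler proof of the trace formula\\ for the forcing relation of braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang and Zheng characterized the forced extensions of a braid by the
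trace of a representation of the braid group. We prove their theorem
with ordinary Nielsen theory, one explicit model map and two counting
arguments. Neither the Nielsen theory of stratified maps nor the
theorem on minimal representatives is needed.
\end{abstract}

\section{Introduction}

Sharkovskii's theorem \cite{Sh} tells which periods must accompany a
given period of an interval map. Rigid rotations show that periods
alone cannot play this part in the plane. Since the work of Matsuoka
\cite{Ma} and Boyland (see \cite{Bo1}), one asks instead which braids
must accompany a given braid.

Take an orientation-preserving homeomorphism $f$ of $\R^2$ together
with an isotopy $\{h_t\}$ from the identity to $f$. If $P$ is an
invariant set of $n$ points, the motion $h_t(P)$ is a braid
$\beta_P\in B_n$, well defined up to conjugacy. Square brackets denote
conjugacy classes.

\begin{defn}\label{def:forced}
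An \emph{extension} of $\beta\in B_n$ is a braid $\beta'\in B_{n+m}$
obtained by adding $m\ge1$ strands to $\beta$. It is \emph{forced} by
$\beta$ if every $(f,\{h_t\},P)$ with $[\beta_P]=[\beta]$ has an
invariant set $Q\subset\R^2\setminus P$ with
$[\beta_{P\cup Q}]=[\beta']$.
\end{defn}

For a finite invariant set $R$, put $\hat R=R\cup\{\infty\}\subset S^2$.
A \emph{reducing curve} of $\beta_R$ is a simple closed curve in
$S^2\setminus\hat R$, with at least two points of $\hat R$ on each
side, whose iterates under some map isotopic to $f$ rel $\hat R$ form
a finite system of disjoint curves. These are the curves that can
occur in a reducing system in Thurston's classification.

\begin{defn}
The extension $\beta_{P\cup Q}$ is \emph{collapsible} relative to
$\beta_P$ if one of its reducing curves encloses no point of $P$, and
\emph{peripheral} if one encloses exactly one point or all points of
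$P$. We call it \emph{proper} if it is neither, that is, if each of its
reducing curves has at least two points of $\hat P$ on each side.
\end{defn}

Our purpose is to give a new proof of the following result.

\begin{thm}[Jiang--Zheng \cite{JZ}]\label{thm:main}
An extension $\beta'\in B_{n+m}$ of $\beta\in B_n$ is forced by $\beta$
if and only if it is proper and $[\beta']$ has nonzero coefficient in
$\tr_{B_{n+m}}\zeta_{n,m}(\beta)$.
\end{thm}

Here $\zeta_{n,m}$ represents $B_n$ by matrices of size
$\binom{m+n-2}{m}$ over $\Z B_{n+m}$; it is recalled in Section
\ref{sec:trace}. The trace is the sum of the diagonal entries, each
braid being replaced by its conjugacy class in $B_{n+m}$. For $n=1$ the
matrices are empty and the map $x\mapsto2x$ shows that nothing is
forced. We therefore assume $n\ge2$.

The proof in \cite{JZ} applies the Nielsen theory of stratified maps
\cite{JZZ} to a symmetric product. It quotes the existence of minimal
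representatives from \cite{JG,Bo2}, derives the braid relations for
$\zeta_{n,m}$ by comparison with a second representation \cite{Zh}, and
matches the terms of the trace with the fixed points of a hyperbolic
map. The later work of Wang and Zhao \cite{WZ} on one added strand also
rests on \cite{JZZ} and \cite{JG}.

We work with the ordinary fixed point indices of the induced map of
the configuration space. The argument has three parts.
\begin{enumerate}
\item A configuration that is almost fixed and almost degenerate has an
improper braid. So proper classes of nonzero index are forced. This
observation replaces the stratified theory.
\item Only periods up to $m$ matter. A slow vector field therefore
turns the Thurston normal form into a map that realizes each of these
classes once, and no other class.
\item The matrix $\zeta_{n,m}(\beta)$ describes an action on one
relative homology group. This gives the braid relations and the trace
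formula together.
\end{enumerate}
Two counting arguments then let us pass to conjugacy in $B_{n+m}$. The
first, a pigeonhole argument, shows that forced terms do not cancel.
The second shows that an improper term of the trace is never conjugate
to a proper extension. The theorem needs this fact, because properness
is not a conjugacy invariant (Example \ref{ex:chain}); we have not
found it discussed in \cite{JZ}.

Several ideas are borrowed. Reading fixed point classes as extensions
is the key idea of \cite{JZ}, where it is also remarked that the whole
trace is a generalized Lefschetz number. The normal form and the use of
flows in Section \ref{sec:model} follow Jiang--Guo \cite{JG} and Boyland
\cite{Bo2}. The cells and the pairing in Section \ref{sec:trace} are of
the kind used by Bigelow \cite{Bi} for Lawrence's representations; see
also \cite{AP}, and \cite{Ka} for a homological treatment of
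$\zeta_{n,m}$. Beyond textbook material, we quote Thurston's
classification with its canonical reducing curves and, at one point,
the Fulton--MacPherson compactification.

Sections \ref{sec:nielsen}, \ref{sec:model} and \ref{sec:trace} carry
out the three parts. Section \ref{sec:proof} proves the theorem, and
Section \ref{sec:examples} gives two examples.

\section{Nielsen theory}\label{sec:nielsen}

\subsection{Classes and indices}

We recall some classical facts \cite{Ji,Hu}. Consider the lifts to the
universal cover of a self map of a compact connected polyhedron. A
\emph{class} is an orbit of lifts under conjugation by deck
transformations. A fixed point belongs to the class of the lifts that
fix a point above it. The total index of the fixed points of a class
$c$ is written $\ind(c)$, and $c$ is \emph{essential} if $\ind(c)\ne0$.
There are finitely many essential classes, and each has a fixed point.

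The indices are invariant under homotopies of the map and homotopy
equivalences of the space. They are thus defined for every self map of
a space of finite homotopy type. For a cellular map they are given by
the Reidemeister trace
\begin{equation}\label{eq:reid}
 \ind(c)=\sum_{\text{cells }e}(-1)^{\dim e}\sum_{g\in c}
 (\text{coefficient of $\wt e$ in $g\wt e$}),
\end{equation}
where $\wt e$ is a lift of $e$. This alternating trace is unchanged by
chain homotopy equivalences of finite free complexes over the group
ring.

\subsection{Extensions as lifts}

Fix $P=\{1,\dots,n\}$ on the horizontal axis. We say that $f$, with its
isotopy, \emph{represents} $\beta$ if $f(P)=P$ and $\beta_P=\beta$.
Every map in Definition \ref{def:forced} is conjugate to such a map, and
any two such maps are isotopic through maps representing $\beta$.

Let $\Y$ be the space of $m$-point subsets of $\R^2\setminus P$, with
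base point $\{n+1,\dots,n+m\}$. By adding the stationary set $P$ we
regard paths in $\Y$ as motions of $n+m$ points. Then $K=\pi_1(\Y)$ is a
subgroup of $B_{n+m}$ normalized by $B_n$. After a conjugation that
puts the strands of $\beta$ first, the extensions of $\beta$ are the
elements of $\beta K$.

Let $f$ represent $\beta$ and induce $F:\Y\to\Y$. Write $h(Q)$ for the
motion $h_t(P\cup Q)$. The points of the universal cover $\wt\Y$ are
homotopy classes of paths $\gamma_Q$ from the base point to a point
$Q$. The rule
\begin{equation}\label{eq:lift}
 g\cdot\gamma_{F(Q)}=\gamma_Q
 \quad\Longleftrightarrow\quad
 g=\gamma_Q\,h(Q)\,\gamma_{F(Q)}^{-1}
\end{equation}
identifies the elements $g\in\beta K$ with the lifts of $F^{-1}$, and
products of braids with compositions of lifts. From now on a
\emph{class} is a class of $F^{-1}$, that is, a $K$-conjugacy class in
$\beta K$. Its elements are all proper or all improper. A fixed point
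of $F^{-1}$ is an $f$-invariant set $Q$, and its class is that of
$\beta_{P\cup Q}$.

If this fixed point is isolated, denote its index by $i(f,Q)$. Then
\begin{equation}\label{eq:prod}
 i(f,Q)=\prod_{\text{orbits }O\subset Q}i(f,O),\qquad
 i(f,O)=\ind(f^{-|O|},x)\quad(x\in O).
\end{equation}
Indeed, near $Q$ the map $F^{-1}$ is a product of maps
$$(x_1,\dots,x_p)\mapsto(f^{-1}x_2,\dots,f^{-1}x_p,f^{-1}x_1),$$
one for each orbit. After a generic perturbation of the $p$ entries,
the fixed points of such a map correspond to those of the composite of
its entries, with the same value of $\det(I-\text{Jacobian})$.

The symmetric product $\SP^mS^2$ is a compact polyhedron, and
$\Delta=\SP^mS^2\setminus\Y$ is a subpolyhedron. Take a triangulation
in which $\Delta$ is a full subcomplex. Pushing linearly away from
$\Delta$ in each simplex gives a deformation retraction $r$ of $\Y$
onto the union of the simplices disjoint from $\Delta$. As the mesh
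tends to zero, the tracks of $r$ become uniformly small and its support
shrinks to $\Delta$. So $\ind(c)$ is defined, depends only on $\beta$
and $c$, and can be computed from $rF^{-1}$.

\subsection{Proper classes}

\begin{lem}\label{lem:near}
There is $\delta>0$ with the following property. If a path $w$ in $\Y$
from $F(Q)$ to $Q$ stays within distance $\delta$ of one point of
$\Delta$, then the extension $h(Q)w$ is improper.
\end{lem}

\begin{proof}
Otherwise there are proper extensions $h(Q_j)w_j$ whose paths $w_j$
shrink to a point of $\Delta$. This point is an $f$-invariant multiset.
Let $E$ be the union of its support and $\hat P$. Choose disjoint disks
$D_z^+$ about the points $z\in E$, and smaller disks $D_z$ with
$f(D_z)\subset\intr D^+_{f(z)}$.

For large $j$ the motion $w_j$ takes place in tiny disks inside the
sets $f(D_z)\cap D_{f(z)}$. Extend it to an isotopy that is supported
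there and fixes $\hat P$. Following $f$ by this isotopy gives a map
that preserves $\hat P\cup Q_j$ and has braid $h(Q_j)w_j$. It sends
$D_z$ to $f(D_z)$, which is isotopic to $D_{f(z)}$ within $D^+_{f(z)}$
rel $\hat P\cup Q_j$. So we may assume that it permutes the $D_z$.
Since the limit lies in $\Delta$, some $D_z$ contains at least two
points of $\hat P\cup Q_j$. It contains at most one point of $\hat P$,
so its boundary contradicts properness.
\end{proof}

\begin{prop}\label{prop:persist}
Let $f$ represent $\beta$ and let $c$ be a proper class. If $c$ is
essential, then $f$ has an invariant set of class $c$. If $f$ has only
finitely many invariant sets $Q$ of class $c$, then
$\ind(c)=\sum_Q i(f,Q)$.
\end{prop}

\begin{proof}
Choose $r$ with tracks of diameter less than $\delta/2$ and support
within $\delta/4$ of $\Delta$. A fixed point of $rF^{-1}$ has the form
$F(Q)=r(Q)$. Its class is that of $h(Q)w$, where $w$ is the reversed
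track of $Q$. If this class is $c$, Lemma \ref{lem:near} puts $Q$ at
distance at least $\delta/2$ from $\Delta$, so $r$ is the identity near
$Q$. The same holds for a fixed point $Q$ of $F^{-1}$ of class $c$, by
the lemma with $w$ constant. Hence $rF^{-1}$ and $F^{-1}$ have the same
fixed points of class $c$, and they agree near these points.
\end{proof}

\section{A model map for a braid}\label{sec:model}

By Ker\'ekj\'art\'o's theorem \cite{CK}, a periodic
orientation-preserving homeomorphism of a disk or a sphere is conjugate
to a rotation. A \emph{center} of a periodic map is an isolated fixed
point of one of its powers. In particular the identity has no center.

\subsection{The normal form}

By Thurston's classification \cite{Th}, $\beta$ is represented by a map
of $(S^2,\hat P)$ that permutes finitely many disjoint, essential,
non-parallel annuli and is periodic or pseudo-Anosov on each cycle of
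complementary pieces. We make it a diffeomorphism $\phi$ of the
following form. On the periodic pieces it is smooth and periodic.

On the pseudo-Anosov pieces, first regard the boundary circles as
marked points. Consider the finite set of marked points, singularities
and points of period at most $m$. At such a point, with $k$ prongs,
take polar coordinates $(s,\theta)$ in which the flat coordinate is
$(se^{i\theta})^{k/2}$. The map then reads $\rho\circ\exp\xi_0$. Here
$\rho$ takes each chart to the next by a rotation through a multiple of
$2\pi/k$, $\exp$ denotes the time-one map, and $\xi_0$ is a positive
constant multiple of
$$s\cos k\theta\,\partial_s-\sin k\theta\,\partial_\theta .$$
Open the point up to a circle $s=0$ and replace $\xi_0$ by
$\xi=\kappa(s)\xi_0$, where $\kappa$ vanishes to infinite order at $0$,
$0<\kappa\le1$ for $s>0$, and $\kappa=1$ beyond a small $s_0$. If the
point stood for a boundary circle, attach an annulus along $s=0$.
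Otherwise attach a disk, with the marked point, if any, at its middle.
Extend the map to these by $\rho$.

On each connecting annulus the map may be taken to be
$(s,\theta)\mapsto(s,\theta+\alpha(s))$, $0\le s\le1$, with $\alpha$
constant near both ends. If the numbers $\alpha(1)-\alpha(0)$ add up to
zero along a cycle of annuli, we may take each $\alpha$ constant.
Otherwise we call these annuli \emph{twisted} and compose the map with
$\exp\xi$, where $\xi$ is a positive multiple of $\partial_s$ in the
interior and vanishes to infinite order at both ends.

Let $Z$ be the union of the periodic pieces, the attached disks and
annuli, and the untwisted annuli. Then $\hat P\subset\intr Z$. Put
$\xi=0$ on $Z$. On a closed regular neighborhood $W$ of $Z$ we have
$$\phi=\rho\circ\exp\xi ,$$
where $\rho$ preserves $W$ and $\xi$ and has finite order $N$. On
$W\setminus Z$ the $\rho$-invariant function
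$$u=s^k\cos k\theta\ \text{ (pseudo-Anosov pieces)},\qquad
  u=s\ \text{ (twisted annuli)}$$
increases strictly along $\xi$.

\emph{Every point of period at most $m$ lies in $Z$.} In a twisted
annulus this holds because $s$ increases. In a pseudo-Anosov piece such
an orbit would have to meet the region $s<s_0$ where the map was
changed. For small $s_0$ it would then stay in the charts, where $u$
increases.

\subsection{Invariant paths and disks}

The first lemma is a version of a known property of the normal form
\cite{JG}, \cite[Lemma 1.4]{Bo2}.

\begin{lem}\label{lem:path}
Suppose a path in $S^2\setminus\hat P$ has its ends in $Z$ and is
homotopic rel ends to its image under $\phi^N$. Then its ends lie in the
same component of $Z$.
\end{lem}

\begin{proof}
Some lift $\psi$ of $\phi^N$ to the universal cover fixes the ends
$x,y$ of a lift of the path. Count the attached disks as parts of their
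pseudo-Anosov pieces. The lifts of these pieces, of the twisted annuli
and of the other components of $Z$ tile the cover in the pattern of a
tree. So $\psi$ preserves every tile and every separating line in the
chain of tiles from $x$ to $y$.

In a pseudo-Anosov tile, $\psi$ preserves at most one of the boundary
lines and lifted disks. Otherwise, on collapsing these, a lift of a
pseudo-Anosov map would fix two points, and hence preserve the unique
flat geodesic between them. This is impossible, since it expands
horizontal lengths and contracts vertical ones. So either $x$ and $y$
lie in one lifted disk, and we are done, or the chain has no
pseudo-Anosov tile.

On each tile of the chain that lies over $Z$, the map $\psi$ is a deck
transformation. It is trivial on the end tiles, which contain fixed
points. An intermediate tile over $Z$ is not a strip, because every
unmarked annular component of $Z$ borders on a pseudo-Anosov piece. It
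therefore covers a hyperbolic surface, and a deck transformation
preserving two of its boundary lines is trivial. Finally, $\psi$ cannot
fix both sides of a twisted strip pointwise. So the chain is a single
tile.
\end{proof}

A \emph{reducing disk} of $\beta_R$ is a side $D\subset S^2$ of a
reducing curve whose iterates, under some map in the isotopy class rel
$\hat R$, are pairwise equal or disjoint. It is \emph{periodic} if the
return map on $D$ can be chosen periodic. It is \emph{standard} if
$D\subset Z$ and its iterates under $\phi$ itself are pairwise equal or
disjoint. The center of such a disk means the center, if any, of its
return map.

\begin{lem}\label{lem:disk}
Let $R=P\cup Q$ be a finite $\phi$-invariant subset of
$\R^2\cap\intr Z$, where $Q$ is disjoint from $P$ and may be empty.
\begin{enumerate}
\item Every periodic reducing disk of $\beta_R$ is isotopic rel
$\hat R$ to a standard one.
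\item If $\beta_R$ is improper, some standard reducing disk contains a
point of $Q$ that is not its center.
\end{enumerate}
\end{lem}

\begin{proof}
A curve whose isotopy class is periodic does not cross the canonical
reduction system \cite{BLM}, and is not essential and non-peripheral in
a pseudo-Anosov piece. For $\phi^N$ rel $\hat R$, the canonical system
consists of the essential curves of $\partial Z$. So every such curve
can be isotoped into $Z$.

For a disk $D$ as in (1), move $\partial D$ into $Z$. All curves in $D$
are periodic up to isotopy. Hence $D$ contains no pseudo-Anosov piece,
and any twisted annulus in $D$ is parallel to $\partial D$. After
shrinking $D$ past such an annulus, we have $D\subset Z$.

In (2), some reducing curve has a side $D$ with at most one point of
$\hat P$. Two iterates of $D$ cannot be strictly nested, and they
cannot cover $S^2$ since $|\hat P|\ge3$. So $D$ is a reducing disk. Move
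$\partial D$ into a component $Z_0$ of $Z$. Each component of
$S^2\setminus Z_0$ contains at least two points of $\hat P$, so again
$D\subset Z$.

In both cases, choose a $\phi$-invariant hyperbolic metric with geodesic
boundary on the components of $Z\setminus\hat R$ that meet the iterates
of $D$. Straightening $\partial D$ to a geodesic makes $D$ standard. In
(2), $D$ contains at least two points of $\hat R$, and its point of
$\hat P$, if any, is fixed by the return map. Hence some point of
$Q\cap D$ is not a center.
\end{proof}

\subsection{Removing superfluous orbits}

The return map of a component $Z_0$ of $Z$ fixes $\infty$ or preserves
the outer boundary circle. By Ker\'ekj\'art\'o's theorem, $Z_0$
therefore has at most one center in $\R^2$. Let $X\subset\intr Z$
consist of $\hat P$, the centers of $\phi|_Z$, and one chosen orbit in
each cycle of components that contains none of these points. Then $X$
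is finite and meets every component of $Z$, and
\begin{equation}\label{eq:one}
 \text{each component of $Z$ meets at most one orbit of $X\setminus\hat P$.}
\end{equation}

\begin{prop}\label{prop:model}
There is a diffeomorphism $f$ of $S^2$ with the following properties.
\begin{enumerate}
\item It is isotopic to $\phi$ through diffeomorphisms that all have
the same values and derivatives on $X$.
\item Its points of period at most $m$ lie in $X$.
\item For each $1\le l\le m$, taking classes is an index-preserving
bijection from the $f$-invariant $l$-point subsets of
$\R^2\setminus P$ to the proper essential classes with $l$ added
strands.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\rho$-invariant closed regular neighborhoods
$U_0\subset U_1\subset U_2$ of $Z$, each in the interior of the next.
Take them so thin that $\xi$ needs time more than $mN$ to travel
between $U_2$ and $\partial W$.

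Every component of the surface $(W\setminus X)/\rho$ has a puncture.
So the restriction of $\xi$ to $W\setminus U_0$ extends to a nowhere
zero invariant field on $W\setminus X$: extend it generically on the
quotient and push the zeros into the punctures. Damping this field near
$X$, we obtain a smooth invariant field $\eta_0$ on $W$ that vanishes
exactly on $X$, and to infinite order there.

Multiply $\eta_0$ by a positive invariant function, equal to a small
constant $\varepsilon$ on $U_1$ and to $1$ outside $U_2$, and call the
result $\eta$. A closed trajectory of $\eta$ meets $U_0$, because $u$
increases elsewhere. If its period is at most $mN$, it stays in $U_1$,
and so it is a closed trajectory of $\eta_0$ of period at most
$\varepsilon mN$. The periods of the nonconstant closed trajectories of
a Lipschitz field have a positive lower bound \cite{Yo}. So for small
$\varepsilon$, the field $\eta$ has no nonconstant closed trajectory of
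period at most $mN$.

Let $f=\rho\circ\exp\eta$ on $W$ and $f=\phi$ elsewhere. The fields
$(1-t)\xi+t\eta$ give (1). An $f$-orbit of period $p\le m$ has a point
$x$ whose $\eta$-trajectory meets $U_2$ within time one, since otherwise
it would be a $\phi$-orbit outside $Z$. Then
$x=f^{pN}(x)=\exp(pN\eta)(x)$, so $x\in X$. This proves (2).

For (3), let $Q\subset X\setminus\hat P$ be invariant, with $|Q|\le m$.
By (1), its class is the same for $f$ and for $\phi$. We check three
facts.

\emph{The class of $Q$ is proper.} Otherwise Lemma \ref{lem:disk}(2)
gives a standard disk $D$ containing a point of $Q$ that is not a
center. This point belongs to a chosen orbit, so the component of $Z$
containing $D$ has no center and no point of $\hat P$. The return map
of $D$ is then the identity. Thus $D$ contains points of two different
orbits of $Q$, contrary to \eqref{eq:one}.

\emph{The class of $Q$ determines $Q$.} If $Q'$ has the same class, some
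path of configurations from $Q$ to $Q'$ is homotopic rel ends to its
image under $\phi$, hence also to its image under $\phi^N$. Apply Lemma
\ref{lem:path} to each strand of this path. Then \eqref{eq:one} gives
$Q=Q'$.

\emph{The index of $Q$ is nonzero.} By \eqref{eq:prod} it suffices to
consider $\ind(f^{-p},x)$ for a point $x\in Q$ of period $p$. At a
center, the derivative is a nontrivial rotation and the index is $1$.
At any other point, $f^{-p}=\exp(-p\eta)$ nearby. The homotopy
$\exp(-t\eta)$, $0<t\le p$, shows that the index is that of the field
$\eta$. The zeros of $\eta$ in the component $Z_0\ni x$ belong to one
orbit and so have equal indices. By the Poincar\'e--Hopf formula these
add up to $\chi(Z_0)-k$, where $k$ is the total number of prongs facing
$\partial Z_0$; indeed, along a circle with $k'$ prongs, $\xi$ turns
$-k'$ times relative to the normal. As $Z_0$ has no marked point, we
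have $k\ge2$ if it is a disk and $k\ge1$ if it is an annulus. So
$\chi(Z_0)-k<0$ in every case.

Together with Proposition \ref{prop:persist}, these facts give (3).
\end{proof}

\section{The trace formula}\label{sec:trace}

\subsection{The representation $\zeta_{n,m}$}

Let $Y$ be the plane with open round holes of radius $1/4$ about the
points of $P$. In this section we use maps that preserve $Y$, and we
replace $\Y$ by the homotopy equivalent space of configurations in $Y$.
Let $L_i$, $1\le i<n$, be the vertical line through the middle of the
$i$-th gap between the holes. Let $\E_{n,m}$ be the set of
$(n-1)$-tuples $\mu$ of nonnegative integers with sum $m$. Each $\mu$
gives two $m$-cells in $\Y$.
\begin{itemize}
\item The open cell $C_\mu$ consists of the configurations with $\mu_i$
points on $L_i$ for every $i$.
\item Fix $\mu_i$ disjoint horizontal segments across the $i$-th gap,
from hole to hole, for every $i$. The cube $T_\mu$ consists of the
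configurations with one point on each segment.
\end{itemize}
Order the points of these configurations by gaps from right to left,
and upward within a gap. Their heights then orient $C_\mu$ and coorient
$T_\mu$. The two cells meet once, with intersection number
$\langle C_\mu,T_\mu\rangle=1$, and $C_\mu\cap T_\nu=\emptyset$ for
$\mu\ne\nu$. Fix a lift $\wt C_\mu\cup\wt T_\mu$ of each contractible
set $C_\mu\cup T_\mu$. This selects a path class $\gamma_Q$ for each of
its points $Q$.

The half twist representing $\sigma_i^{\pm1}$ fixes $L_j$ for $j\ne i$.
The image of $L_i$ crosses the $i$-th gap once downward and each
adjacent gap once upward. The representation of Jiang and Zheng is
defined by
\begin{equation}\label{eq:gen}
 \zeta_{n,m}(\sigma_i^{\pm1})_{\mu\nu}
 =\sum_{Q\in C_\mu,\ F(Q)\in T_\nu}
 (-1)^{\nu_i}\sgn(\tau_Q)\;\gamma_Q\,h(Q)\,\gamma_{F(Q)}^{-1},
\end{equation}
where the permutation $\tau_Q$ compares the orders of $Q$ and $F(Q)$.

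In \cite[Section 4]{JZ} this sum is indexed by the components of
$V_\mu\cap F^{-1}(V_\nu)$, where $V_\mu$ consists of the configurations
with $\mu_i$ points at distinct heights in the $i$-th gap. Such a
component records on which crossing of a gap each of the ordered image
points lies. It thus corresponds to exactly one $Q$ in \eqref{eq:gen},
with the same sign and the same braid. The choice of base point and
lifts does not affect the trace.

\subsection{The trace as a sum of indices}

\begin{prop}\label{prop:trace}
The matrices \eqref{eq:gen} define a representation of $B_n$, and
$$\tr_{B_{n+m}}\zeta_{n,m}(\beta)=(-1)^m\sum_c\ind(c)\,[c],$$
where $c$ runs over all classes in $\beta K$ and $[c]$ is the conjugacy
class of $B_{n+m}$ containing $c$.
\end{prop}

\begin{proof}
Let $\A\subset\Y$ consist of the configurations that meet $\partial Y$,
and put $C=\bigcup_\mu C_\mu$. The complement of the lines $L_i$ in $Y$
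is a union of $n$ half-open annuli. Take a vector field that vanishes
on the lines and, in each annulus, points radially toward $\partial Y$.
Let a configuration flow until one of its points reaches $\partial Y$.
This deformation retracts $\Y\setminus C$ onto $\A$.

Now $C$ is a closed submanifold of codimension $m$ with contractible
components, and the $T_\mu$ are normal disks to it. Let $\wt\A$ be the
preimage of $\A$ in $\wt\Y$. By the Thom isomorphism,
$H_*(\wt\Y,\wt\A)$ is concentrated in degree $m$, where it is a free
$\Z K$-module with basis $\{\wt T_\mu\}$. For $a\in K$, the coefficient
of $a\wt T_\mu$ in a homology class is its intersection number with
$a\wt C_\mu$.

Braids act on this group by \eqref{eq:lift}. For any $\beta\in B_n$ put
$$z(\beta)_{\mu\nu}=\sum_{g\in\beta K}
 \langle\wt C_\mu,g\wt T_\nu\rangle\,g .$$
For $\beta=\sigma_i^{\pm1}$ this is \eqref{eq:gen}, because $F$ permutes
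the heights by $\tau_Q$ and reverses $\nu_i$ of them. Expanding
$\beta_2\wt T_\nu$ in the basis and applying $\beta_2^{-1}$ gives
$$\wt T_\nu=\sum_\lambda\sum_{g_2\in\beta_2K}
 \langle\wt C_\lambda,g_2\wt T_\nu\rangle\,g_2^{-1}\wt T_\lambda .$$
Apply $g\in\beta_1\beta_2K$ and intersect with $\wt C_\mu$. The result
says that $z(\beta_1\beta_2)=z(\beta_1)z(\beta_2)$. Hence
$\zeta_{n,m}=z$ is a representation.

Choose $f$ representing $\beta$ with no periodic point on $\partial Y$,
by making its return maps there irrational rotations. Construct $r$
from a triangulation in which the closure of $\A$ is a subcomplex, so
that $r$ preserves $\A$. No multiset in this compact closure is
$f$-invariant. So for a fine triangulation, $rF^{-1}$ has no fixed point
in $\A$. After cellular approximation, the cells of $\A$ therefore
contribute zero to \eqref{eq:reid}. The remaining cells form the
relative chain complex. Its homology is free and lies in degree $m$, so
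the complex is chain homotopy equivalent to its homology. Therefore
$$\ind(c)=(-1)^m\sum_\mu\sum_{g\in c}
 \langle\wt C_\mu,g\wt T_\mu\rangle ,$$
and the formula follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to compare classes that are conjugate in $B_{n+m}$. In this
section $f$ is the map of Proposition \ref{prop:model}.

\begin{prop}\label{prop:count}
Let $Q\subset\R^2\setminus P$ be an $f$-invariant set of $m$ points.
Every class $c$ with $[c]=[\beta_{P\cup Q}]$ is proper and has
$\ind(c)=i(f,Q)\ne0$.
\end{prop}

\begin{proof}
Realize the conjugation by a homeomorphism $\psi$ of the plane. Then
$f'=\psi f\psi^{-1}$ represents $\beta$, and $\psi(P\cup Q)=P\cup Q'$
for an $f'$-invariant set $Q'$ of class $c$.

The maps $f$ and $f'$ are conjugate and induce the same permutation of
$P$. So for each $l\le m$ they have the same finite number of invariant
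$l$-point sets outside $P$. By Proposition \ref{prop:model}, this is the
number of proper essential classes with $l$ added strands. By
Proposition \ref{prop:persist}, $f'$ realizes all of these classes. It
therefore realizes each exactly once, with the index of the class, and
realizes no other class. In particular $c$ is proper and essential, and
$\ind(c)=i(f',Q')$.

The class of an invariant set tells whether the set is a single orbit.
Hence the orbits of period at most $m$ outside $P$ give the same list of
pairs (period, index) for $f$ as for $f'$. The map $\psi$ matches those
outside $P\cup Q$ with those outside $P\cup Q'$. On deleting them, we
find that $Q$ and $Q'$ give the same list. By \eqref{eq:prod},
$i(f',Q')=i(f,Q)$.
\end{proof}

To deal with improper terms, we first locate them in the normal form.
We use the Fulton--MacPherson compactification $\overline\Y$ of $\Y$, in
which the points may collide with each other and with $\hat P$
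\cite{AS,Si}. It is a compact manifold with corners whose interior is
$\Y$. A boundary point consists of a multiset in $S^2$ together with
nested configurations in the tangent planes at its points, taken up to
translation and scaling. Diffeomorphisms and smooth isotopies of
$(S^2,\hat P)$ induce diffeomorphisms and isotopies of $\overline\Y$,
acting on the tangent configurations through their derivatives.

\begin{lem}\label{lem:locate}
Every essential class is the class of a $\phi$-invariant set
$Q\subset\intr Z\setminus\hat P$.
\end{lem}

\begin{proof}
The class has a fixed point $y\in\overline\Y$ of the map induced by
$f^{-1}$. The multiset under $y$ is $f$-invariant, so it lies in $X$. By
Proposition \ref{prop:model}(1), $y$ stays fixed during the isotopy from
$f$ to $\phi$, and so keeps its class. Near $y$ the map induced by
$\phi$ has finite order. Average an inward-pointing vector field over
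its powers. The trajectory of $y$ under the averaged field enters $\Y$
and consists of fixed points, all of the same class.
\end{proof}

\begin{prop}\label{prop:improper}
If $c$ is essential and $[c]$ contains a proper extension of $\beta$,
then $c$ is proper.
\end{prop}

\begin{proof}
Take $Q$ as in Lemma \ref{lem:locate} and put $R=P\cup Q$. By
hypothesis there is an invariant set $P'\subset R$ such that
$[\beta_{P'}]=[\beta]$ and $\beta_R$ is a proper extension of
$\beta_{P'}$.

Call a point of a finite invariant set $S\subset\R^2$ \emph{tied in $S$}
if it lies in a periodic reducing disk of $\beta_S$ and is not the
center of that disk. The number $t(S)$ of tied points depends only on
$[\beta_S]$, so $t(P')=t(P)$.

We claim that $t(R)\le t(P')$. Let $x$ be tied in $R$ by a disk $D$. If
the return map of $D$ is the identity, shrink $D$ to a neighborhood of
an arc from $x$ to another point of $\hat R$. Otherwise shrink it to an
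invariant neighborhood of a star that joins the center to the orbit of
$x$ in $D$ and avoids the other points of $\hat R$. Now $D$ has at most
one point of $\hat R$ outside the orbit of $x$. By properness, each side
of $\partial D$ contains at least two points of $\hat P'$. So
$x\in P'$, and $D$ shows that $x$ is tied in $P'$. This proves the
claim.

Next let $x$ be tied in $P$. By Lemma \ref{lem:disk}(1) we may take its
disk standard. The permutation of the marked points in the disk is
unchanged, so $x$ is still not the center. Shrink the disk slightly and
invariantly so that its boundary misses $Q$. It then shows that $x$ is
tied in $R$.

If $c$ were improper, Lemma \ref{lem:disk}(2) would give in addition a
point of $Q$ tied in $R$. Then $t(R)>t(P)=t(P')$, contrary to the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $\beta'$ is forced. Then the model map $f$ has an invariant set
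$Q$ with $[\beta_{P\cup Q}]=[\beta']$. By Proposition \ref{prop:count},
all classes contained in $[\beta']$, including that of $\beta'$, are
proper and have the same nonzero index. By Proposition
\ref{prop:trace}, the coefficient of $[\beta']$ in the trace is nonzero.

Conversely, suppose $\beta'$ is proper and its coefficient is nonzero.
By Proposition \ref{prop:trace}, $[\beta']$ contains an essential class
$c$. This class is proper by Proposition \ref{prop:improper}. By
Proposition \ref{prop:persist}, every map representing $\beta$ has an
invariant set of class $c$. So $\beta'$ is forced.
\end{proof}

\begin{rem}
The proof shows that the class of a forced extension $\beta'$ is itself
proper and essential. So the conjugacy between $\beta_{P\cup Q}$ and
$\beta'$ can always be chosen to match the strands of $P$ with those of
$\beta$. The theorem therefore remains true if this requirement is
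added to Definition \ref{def:forced}.
\end{rem}

\section{Examples}\label{sec:examples}

\begin{exam}
For $\beta=\sigma_1\in B_2$, the normal form $\phi$ is the half turn of
the sphere. Here $Z=S^2$, and $X$ consists of $\hat P$ and the midpoint
of $P$. The matrix $\zeta_{2,m}(\sigma_1)$ has a single entry, which up
to sign and conjugacy is the half twist on $m+2$ strands. By
Proposition \ref{prop:model}, this term is proper, and hence forced,
only for $m=1$.
\end{exam}

\begin{exam}\label{ex:chain}
Keep a point $x_1$ at the origin. For $j=2,3,4,5$, let $x_j$ make
$0,1,0,1$ full turns, respectively, along the circle of radius $j$. The
resulting pure braid twists nontrivially about the three concentric
circles enclosing $\{x_1,\dots,x_j\}$, $j=2,3,4$. These circles cut the
punctured plane into pairs of pants, so they are its only reducing
curves. The subbraids on $\{x_1,x_2,x_5\}$ and on $\{x_1,x_2,x_3\}$ are
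the same braid $\beta$. The whole braid is proper relative to the first
and peripheral relative to the second. Thus a proper and an improper
extension of $\beta$ can be conjugate, and Proposition
\ref{prop:improper} fails for inessential classes.
\end{exam}

\begin{thebibliography}{99}
\setlength{\itemsep}{-.3ex}

\bibitem{AP} C. A.-M. Anghel and M. Palmer,
 Lawrence-Bigelow representations, bases and duality,
 arXiv:2011.02388.
\bibitem{AS} S. Axelrod and I. M. Singer,
 Chern-Simons perturbation theory II,
 J. Differential Geom. 39 (1994) 173--213.
\bibitem{Bi} S. Bigelow,
 Homological representations of the Iwahori-Hecke algebra,
 Geom. Topol. Monogr. 7 (2004) 493--507.
\bibitem{BLM} J. S. Birman, A. Lubotzky and J. McCarthy,
 Abelian and solvable subgroups of the mapping class group,
 Duke Math. J. 50 (1983) 1107--1120.
\bibitem{Bo1} P. Boyland,
 Topological methods in surface dynamics,
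 Topology Appl. 58 (1994) 223--298.
\bibitem{Bo2} P. Boyland,
 Isotopy stability of dynamics on surfaces,
 in: Geometry and Topology in Dynamics, Contemp. Math. 246,
 Amer. Math. Soc., 1999; arXiv:math/9904160.
\bibitem{CK} A. Constantin and B. Kolev,
 The theorem of Ker\'ekj\'art\'o on periodic homeomorphisms of the disc
 and the sphere, Enseign. Math. 40 (1994) 193--204.
\bibitem{Hu} S. Y. Husseini,
 Generalized Lefschetz numbers,
 Trans. Amer. Math. Soc. 272 (1982) 247--274.
\bibitem{Ji} B. Jiang,
 Lectures on Nielsen Fixed Point Theory,
 Contemp. Math. 14, Amer. Math. Soc., 1983.
\bibitem{JG} B. Jiang and J. Guo,
 Fixed points of surface diffeomorphisms,
 Pacific J. Math. 160 (1993) 67--89.
\bibitem{JZZ} B. Jiang, X. Zhao and H. Zheng,
 On fixed points of stratified maps,
 J. Fixed Point Theory Appl. 2 (2007) 225--240.
\bibitem{JZ} B. Jiang and H. Zheng,
 A trace formula for the forcing relation of braids,
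 Topology 47 (2008) 51--70; arXiv:math/0509117.
\bibitem{Ka} Y. Kawashima,
 A new relationship between the dilatation of pseudo-Anosov braids and
 fixed point theory, arXiv:1801.04790.
\bibitem{Ma} T. Matsuoka,
 The number and linking of periodic solutions of periodic systems,
 Invent. Math. 70 (1983) 319--340.
\bibitem{Sh} A. N. Sharkovskii,
 Coexistence of cycles of a continuous map of a line to itself,
 Ukr. Mat. Zh. 16 (1964) 61--71.
\bibitem{Si} D. P. Sinha,
 Manifold-theoretic compactifications of configuration spaces,
 Selecta Math. 10 (2004) 391--428.
\bibitem{Th} W. P. Thurston,
 On the geometry and dynamics of diffeomorphisms of surfaces,
 Bull. Amer. Math. Soc. 19 (1988) 417--431.
\bibitem{WZ} J. Wang and X. Zhao,
 A forcing relation of braids from Nielsen fixed point theory,
 arXiv:1801.04500.
\bibitem{Yo} J. A. Yorke,
 Periods of periodic solutions and the Lipschitz constant,
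 Proc. Amer. Math. Soc. 22 (1969) 509--512.
\bibitem{Zh} H. Zheng,
 A reflexive representation of braid groups,
 J. Knot Theory Ramif. 14 (2005) 467--477.

\end{thebibliography}
\end{document}
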